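\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Directed Low-Diameter Decompositions from Random Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that directed low-diameter decompositions with loss $O(\log n\log\log n)$ can be sampled in near-linear time. The algorithm visits the vertices in random order and cuts an out-ball and an in-ball around each surviving one, with a radius that shrinks along the order. It needs no treatment of heavy vertices, no sampling phases, and no restarts. It runs in $O((m+n\log\log n)\log n)$ time with high probability, which also improves on the bounds of Li (2025) and of Li, Mowry, and Rao (2025).
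\end{abstract}

\section{Introduction}

Let $G$ be a directed graph with non-negative edge weights $w$, and let $\Delta>0$. A \emph{low-diameter decomposition} (LDD) of $G$ with \emph{loss} $\ell(n)$ is a random set of edges with two properties. Deleting the set leaves only strongly connected components of weak diameter at most $\Delta$, and each edge $e$ belongs to the set with probability at most $\ell(n)\cdot w(e)/\Delta$.

For undirected graphs, the best possible loss is $\Theta(\log n)$~\cite{LS93,Bar96}. The directed problem has its roots in Seymour's work on feedback sets~\cite{Sey95}. It became prominent when Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW25} built their negative-weight shortest paths algorithm on a directed LDD of loss $O(\log^2n)$. Bringmann, Fischer, Haeupler, and Latypov~\cite{BFHL25} lowered the loss to $O(\log n\log\log n)$, and Li~\cite{Li25} obtained this loss with a simpler algorithm that takes $O((m+n\log\log n)\log^2n)$ time. Li, Mowry, and Rao~\cite{LMR25} refined Li's algorithm to run in $O((m+n\log\log n)\log n\log\log n)$ expected time. Haeupler, Hlad\'ik, Wang, and Zhang~\cite{HHWZ25} adapted the algorithms of~\cite{BFHL25,Li25} to give further guarantees, such as separation between clusters.

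The proofs closest to ours, and the simplest earlier ones that we know, are those of~\cite{Li25,LMR25}. They have three parts. A preprocessing step detects the \emph{heavy} vertices, whose balls contain most of the graph, and removes them through a case analysis. Then come $O(\log\log n)$ phases, each with its own sample of centers and a high-probability bound on the sizes of the surviving balls. Finally, since the balls of a phase overlap, their computation needs a separate probabilistic analysis. We replace all three parts by one loop that cuts balls in the remaining graph.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that always outputs a directed LDD and has loss $O(\log n\log\log n)$. With high probability,\footnote{That is, with probability at least $1-n^{-C}$ for any desired constant $C$. If a worst-case time bound is preferred, the algorithm can stop when the bound is reached and report failure, which happens with probability at most $n^{-C}$.} it runs in $O((m+n)\log^2n)$ time when implemented with a binary heap. For integral, polynomially bounded weights, it runs in $O((m+n\log\log n)\log n)$ time with high probability when implemented with Thorup's priority queue.
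\end{theorem}

Either time bound gives the main theorem of~\cite{Li25}. In particular, we recover that theorem with no tool beyond the textbook version of Dijkstra's algorithm.

\subsection{Preliminaries}

The input graph $G=(V,E,w)$ has $n\ge4$ vertices and $m$ edges. We write $G[U]$ for the subgraph induced by $U\subseteq V$, and $d_H$ for distance in a subgraph $H$. The \emph{weak diameter} of $U$ is $\max_{x,y\in U}d_G(x,y)$. The \emph{out-ball} and \emph{in-ball} of radius $r$ around $v$ in $H$ are
\[ B^+_H(v,r)=\{x:d_H(v,x)\le r\}\qquad\text{and}\qquad B^-_H(v,r)=\{x:d_H(x,v)\le r\}. \]
To \emph{cut} an out-ball is to delete the edges of $H$ that leave it, and to cut an in-ball is to delete the edges of $H$ that enter it. We write $\lg$ for $\log_2$.

The only outside result we use, and only for the second time bound, is Thorup's priority queue~\cite{Tho03}. On a word RAM, it stores up to $n$ integer keys and supports insert and decrease-key in $O(1)$ time and delete-min in $O(\log\log n)$ time.

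\subsection{Our Techniques}

Like~\cite{BNW25,BFHL25,Li25}, we cut balls and recurse inside them. We also keep Seymour's accounting~\cite{Sey95}, in which an edge may take a greater risk of being cut if it then moves to a smaller recursive instance. Two changes make the proof short.

\paragraph{Two balls around one pivot.}
We cut both the out-ball $B^+$ and the in-ball $B^-$ of a random pivot, however large they are. Their intersection has small weak diameter, so we recurse only on $B^+\setminus B^-$ and $B^-\setminus B^+$. The relation ``$x$ is in the out-ball of $v$ but not in its in-ball'' is antisymmetric, so few pivots can have nearly all vertices in such a difference. This is why heavy vertices need no attention.

The quicksort-like split is that of Fleischer, Hendrickson, and P{\i}nar~\cite{FHP00} for strongly connected components, and Fineman~\cite{Fin18} used it with searches of bounded radius. Setting aside the intersection of two balls also occurs in the treatment of heavy vertices in~\cite{Li25}.

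\paragraph{A radius for each position instead of phases.}
The random order of pivots comes from Calinescu, Karloff, and Rabani~\cite{CKR05}, and the use of decreasing radii from~\cite{BFHL25,Li25}. We give each position $t$ in the order its own range of radii, of length proportional to $1/(t\lg 2t)$. The sum $\sum_{t\le n}1/(t\lg2t)=O(\log\log n)$ is the only source of the $\log\log n$ in the loss.

A vertex with a large ball is likely to be removed before its turn, so the $t$-th pivot tends to capture only about a $1/t$ fraction of the vertices. This observation underlies the phases of~\cite{Li25}, and we prove it as in the analysis of the random greedy independent set~\cite{BFS12}. On the other hand, an edge that survives until position $t$ pays only in proportion to $\lg2t$. To see this, we fix the randomness of all vertices but one, in the spirit of~\cite{MPX13}. The argument allows distances to grow as vertices are removed, so we can compute balls in the remaining graph, and each level of recursion costs about as much as two runs of Dijkstra's algorithm. A single moment bound then controls both the loss and the recursion depth.

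\section{Main Algorithm}

The following parameters are fixed once, from the input graph, and shared by all recursive calls:
\[ f(t)=t\lg2t,\qquad \delta=\frac{\Delta}{2\sum_{t=1}^n1/f(t)},\qquad a_0=\frac\Delta2,\qquad a_t=a_{t-1}-\frac{\delta}{f(t)}\quad(1\le t\le n). \]

\begin{algo}\label{algo:main}
A call receives a non-empty set $X\subseteq V$ of $N$ vertices. The first call has $X=V$.
\begin{enumerate}
\item Set $U\gets X$, and list $X$ in a uniformly random order $v_1,\ldots,v_N$.
\item For $t=1,\ldots,N$, draw $r_t\in[a_t,a_{t-1}]$ uniformly and independently, and if $v_t\in U$:
 \begin{enumerate}
 \item Cut both $B^+=B^+_{G[U]}(v_t,r_t)$ and $B^-=B^-_{G[U]}(v_t,r_t)$ in $G[U]$.
 \item Recurse on each of the \emph{pieces} $P_t^+=B^+\setminus B^-$ and $P_t^-=B^-\setminus B^+$ that is non-empty.
 \item Set $U\gets U\setminus(B^+\cup B^-)$.
 \end{enumerate}
\end{enumerate}
\end{algo}

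Let $U_t$ be the set $U$ at the start of iteration $t$, and put $P_t^\pm=\emptyset$ if $v_t\notin U_t$. None of $v_1,\ldots,v_{t-1}$ lies in $U_t$, and $U$ is empty at the end. A piece never contains its pivot, so the recursion terminates.

\begin{remark}\label{rem:delta}
Since $a_n=0$, we have $\Delta/2\ge r_1\ge r_2\ge\cdots\ge r_N\ge0$. Also, the terms $1/f(t)$ with $2^{j-1}\le t<2^j$ add up to at most $1/j$, so $1/\delta=O(\log\log n)/\Delta$.
\end{remark}

\begin{lemma}\label{lem:diameter}
After all deletions, every strongly connected component has weak diameter at most $\Delta$.
\end{lemma}
\begin{proof}
Let $S$ be such a component, and take the deepest call with $S\subseteq X$. Consider its first iteration $t$ that removes a vertex of $S$, so that $S\subseteq U_t$ and $S$ meets $B^+\cup B^-$. Both balls are cut in $G[U_t]$, so each of them either contains $S$ or is disjoint from it. By the choice of the call, $S$ lies in neither piece. Hence $S\subseteq B^+\cap B^-$, and any $x,y\in S$ have $d_G(x,y)\le d_G(x,v_t)+d_G(v_t,y)\le2r_t\le\Delta$.
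\end{proof}

The next lemma says that pieces are small, and that late pieces are smaller. The exponent $20$ is just a large enough constant.

\begin{lemma}\label{lem:pieces}
In a call on $N$ vertices, $\displaystyle\E\Big[\sum_{t=1}^Nt\,\big(|P_t^+|^{20}+|P_t^-|^{20}\big)\Big]\le\frac49N^{20}$.
\end{lemma}
\begin{proof}
Fix the radii, and let $\sigma\in(0,1]$. We first bound $\Pr[|P_t^+|\ge\sigma N]$ for each $t$.

\emph{The first pivot.} Let $P(v)$ be the piece $P_1^+$ that results if $v_1=v$, and let $A=\{v:|P(v)|\ge\sigma N\}$. If $x\in P(v)$, then $d_{G[X]}(v,x)\le r_1<d_{G[X]}(x,v)$, so $v\notin P(x)$. By averaging, if $A$ is non-empty, then some $v\in A$ has $|P(v)\cap A|\le|A|/2$, which gives $\sigma N\le|P(v)|\le N-|A|/2$. Therefore
\[ \Pr[|P_1^+|\ge\sigma N]=|A|/N\le2(1-\sigma). \]

\emph{Later pivots.} Let $t\ge2$, and condition on $v_t=v$. For $j\le t$, let
\[ R_j=B^+_{G[U_j]}(v,r_j)\setminus\{v\}\quad\text{if }v\in U_j,\qquad R_j=\emptyset\quad\text{otherwise}. \]
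The graph and the radius only shrink, so $R_1\supseteq\cdots\supseteq R_t\supseteq P_t^+$. For $j<t$, the vertices $v_1,\ldots,v_{j-1}$ determine $R_j$. Given them, $v_j$ is uniform on $X\setminus\{v,v_1,\ldots,v_{j-1}\}$, a set that contains $R_j$. So if $|R_j|\ge\sigma N$, then $v_j\in R_j$ with probability at least $\sigma$. In that event, the in-ball of $v_j$ removes $v$, and $R_{j+1}=\emptyset$. Applying this for $j=1,\ldots,t-1$ gives
\[ \Pr[|P_t^+|\ge\sigma N]\le(1-\sigma)^{t-1}. \]

\emph{Summing up.} We have $2(1-\sigma)\le\sum_{t\ge2}t(1-\sigma)^{t-1}=\sigma^{-2}-1$. The two bounds thus give $\sum_tt\Pr[|P_t^+|\ge\sigma N]\le2(\sigma^{-2}-1)$, and so
\[ \E\Big[\sum_tt\,(|P_t^+|/N)^{20}\Big]=\int_0^120\sigma^{19}\sum_tt\Pr[|P_t^+|\ge\sigma N]\,d\sigma\le\int_0^140(\sigma^{17}-\sigma^{19})\,d\sigma=\frac29. \]
Reversing all edges gives the same bound for the pieces $P_t^-$.
\end{proof}

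\begin{lemma}\label{lem:call}
Let $(x,y)$ be an edge of $G[X]$ with weight $w$, and let $T$ be the first iteration of the call on $X$ that removes $x$ or $y$ from $U$. This call, excluding its recursive calls, deletes the edge with probability at most $\frac{8w}\delta\,\E[\lg2T]$.
\end{lemma}
\begin{proof}
By symmetry, it is enough to prove half of this bound for out-balls. Say that a vertex $v=v_t$ \emph{hits} the edge if $v,x,y\in U_t$ and $x\in B^+_{G[U_t]}(v,r_t)$. This forces $T=t$, so at most one vertex hits the edge. We will show that every $v\in X$ satisfies
\begin{equation}\label{eq:charge}
\Pr[\text{the out-ball of $v$ cuts the edge}]\le\frac w\delta\Big(\frac1N+3\,\E\big[\mathbf 1_{v\text{ hits}}\cdot\lg2T\big]\Big).
\end{equation}
Summing over $v$ then gives $\frac w\delta(1+3\,\E[\lg2T])\le\frac{4w}\delta\,\E[\lg2T]$, as required.

Generate the radii by giving each vertex $u$ an independent uniform $\theta_u\in[0,1]$ and setting $r_t=a_t+\theta_{v_t}(a_{t-1}-a_t)$. We prove~\eqref{eq:charge} conditionally on the relative order and the $\theta$-values of the vertices other than $v$. The position $t$ of $v$ is still uniform on $\{1,\ldots,N\}$, and given $t$, its radius $r$ is uniform on $[a_t,a_{t-1}]$.

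Let $W_t$ be the set remaining after iterations $1,\ldots,t-1$ are run on the first $t-1$ vertices other than $v$. These sets are fixed by the conditioning, they satisfy $W_1\supseteq\cdots\supseteq W_N$, and $U_t=W_t$ when $v$ is in position $t$. Define
\[ D_t=d_{G[W_t]}(v,x)\quad\text{if }v,x,y\in W_t,\qquad D_t=\infty\quad\text{otherwise}, \]
so that $D_1\le\cdots\le D_N$. From position $t$, the vertex $v$ hits the edge exactly when $D_t\le r$, and its out-ball can cut the edge only when $D_t\le r<D_t+w$.

Let $s$ be the last position with $D_s\le a_{s-1}$. (If there is none, $v$ never hits or cuts the edge.) From a position $t>s$, the vertex $v$ cannot hit the edge. From a position $t<s$, it always does, because
\begin{equation}\label{eq:early}
D_t\le D_s\le a_{s-1}\le a_t\le r.
\end{equation}
Hence $\E[\mathbf 1_{v\text{ hits}}\cdot\lg2T]\ge\frac1N\sum_{t<s}\lg2t$.

Now suppose that the out-ball of $v$ cuts the edge. Then $t\le s$, so $r<D_t+w\le D_s+w$. Moreover $r\ge D_s$, by~\eqref{eq:early} if $t<s$ and because $v$ hits the edge if $t=s$. So $r$ lies in the fixed interval $[D_s,D_s+w)$. On the range $[a_t,a_{t-1}]$ of a position $t\le s$, the density of $r$ is $\frac1N\cdot\frac{f(t)}\delta\le\frac{f(s)}{\delta N}$. The probability of a cut is therefore at most
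\[ \frac w\delta\cdot\frac{f(s)}N\le\frac w\delta\Big(\frac1N+\frac3N\sum_{t<s}\lg2t\Big), \]
where we used $f(1)=1$ and $f(t+1)-f(t)=\lg2t+\lg\big((1+1/t)^{t+1}\big)\le\lg2t+2\le3\lg2t$. This proves~\eqref{eq:charge}.
\end{proof}

\begin{lemma}\label{lem:loss}
A call on a set $X$ of $N$ vertices, including all recursion below it, deletes an edge of $G[X]$ with weight $w$ with probability at most $\frac{8w}\delta\lg(N^{20})$.
\end{lemma}
\begin{proof}
We use induction on $N$. Nothing is deleted when $N=1$, so let $N\ge2$. Define $T$ as in Lemma~\ref{lem:call}. If some piece contains both endpoints of the edge, let $q$ be its size, and otherwise let $q=1$. Such a piece must be $P_T^+$ or $P_T^-$, so
\[ Tq^{20}\le N+\sum_tt\,\big(|P_t^+|^{20}+|P_t^-|^{20}\big). \]
By Lemma~\ref{lem:pieces}, $\E[2Tq^{20}]\le2N+\frac89N^{20}\le N^{20}$.

Given the order and radii of the current call, the recursive calls delete the edge with probability at most $\frac{8w}\delta\lg(q^{20})$, by induction. Adding the bound of Lemma~\ref{lem:call} and applying Jensen's inequality, the total probability is at most
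\[ \frac{8w}\delta\,\E\big[\lg2T+\lg(q^{20})\big]\le\frac{8w}\delta\lg\E\big[2Tq^{20}\big]\le\frac{8w}\delta\lg(N^{20}).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:time}
With high probability, Algorithm~\ref{algo:main} runs within the time bounds of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Compute each ball by Dijkstra's algorithm in $G[U]$ or its reverse, never inserting a key larger than $r_t$. Every vertex that enters the queue belongs to the ball, and so leaves $U$ in the same iteration. Thus, within one call, each vertex enters the queue at most twice and each edge is scanned at most twice. One more scan of the edges incident to the removed vertices finds the deleted edges and builds the graphs induced by the pieces.

Calls at the same depth have disjoint vertex sets. Together they perform $O(n)$ insertions and delete-mins, $O(m)$ decrease-keys, and $O(m+n)$ other work. This takes $O((m+n)\log n)$ time with a binary heap, and $O(m+n\log\log n)$ time with Thorup's queue.

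It remains to bound the depth. Let $Z_j$ be the sum of $|X|^{20}$ over the calls at depth $j$, so $Z_0=n^{20}$. Lemma~\ref{lem:pieces} gives $\E[Z_{j+1}]\le\frac12\E[Z_j]$. If there is a call at depth $j$, then $Z_j\ge1$, which has probability at most $2^{-j}n^{20}$ by Markov's inequality. For $j=\lceil(C+20)\lg n\rceil$, this is at most $n^{-C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:diameter} gives the diameter bound, and Lemma~\ref{lem:time} gives the running time. By Lemma~\ref{lem:loss} and Remark~\ref{rem:delta}, the loss is at most $160\,(\Delta/\delta)\lg n=O(\log n\log\log n)$.
\end{proof}

\begin{remark}
Real-valued radii are only a convenience. For integral weights, scale the weights and $\Delta$ by a large polynomial in $n$, and draw $r_t$ from a block of $\Theta(\delta/f(t))$ consecutive integers, with the blocks placed in decreasing order inside $[0,\Delta/2]$. The interval $[D_s,D_s+w)$ contains $w$ integers, so the bounds of Lemmas~\ref{lem:call} and~\ref{lem:loss} change by a constant factor, and the other lemmas are unaffected.
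\end{remark}

\end{document}
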